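\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\Nis}{\mathrm{Nis}}
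\newcommand{\RSCNis}{\mathbf{RSC}_{\Nis}}
\newcommand{\DMeff}{\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\lDMeff}{\mathbf{logDM}^{\mathrm{eff}}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\Flog}{F^{\log}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}

\title[Logarithmic motives and diagonals]{Logarithmic motives and diagonals of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that morphisms in the category $\lDMeff$ of \emph{logarithmic motives} act on regular functions through \emph{diagonals of rational functions}, and that every diagonal occurs. We deduce that, over any perfect field, there is a nonzero compact logarithmic motive which no reciprocity sheaf detects. We also prove that no algorithm can decide whether a finite correspondence induces an isomorphism of logarithmic motives.
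\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p\geq 0$. Binda, Park and \O stv\ae r \cite{bpo} constructed a triangulated category $\lDMeff$ of \emph{logarithmic motives} over $k$. It follows the pattern of Voevodsky's category $\DMeff$, with $\bcube=(\P^1,\infty)$ in the role of $\A^1$. Every smooth $k$-scheme $X$ has a motive $M(X)$ in $\lDMeff$, and $M(\A^1)$ is no longer the unit. The main source of cohomology theories on this category is the category $\RSCNis$ of \emph{reciprocity sheaves} of Kahn, Saito and Yamazaki \cite{ksy}. It contains the $\A^1$-invariant sheaves with transfers, the smooth commutative group schemes, and the sheaves of differential forms and de Rham--Witt forms.

\begin{thm}[Saito {\cite{saito}}]\label{thm:saito}
There is an exact and fully faithful functor $F\mapsto \Flog$ from $\RSCNis$ to strictly $\bcube$-invariant sheaves with log transfers, and for smooth $X$ one has
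\[ H^i_\Nis(X,F)\simeq \Hom_{\lDMeff}(M(X),\Flog[i]).\]
\end{thm}

This leaves two basic questions. What are the morphisms between motives of non-proper varieties? And is a compact logarithmic motive detected by its cohomology with coefficients in reciprocity sheaves? The second question is a weak logarithmic form of the conservativity conjecture, since one is allowed to use all reciprocity sheaves at once.

We answer the first question at the level of the action on functions. By Theorem \ref{thm:saito} for $F=\sO$, a morphism $\phi:M(Y)\to M(X)$ induces a $k$-linear map $\phi^*:\sO(X)\to \sO(Y)$. A series $\sum a_nt^n$ over a ring $A$ is called a \emph{diagonal} if there are $P,Q\in A[z_0,\dots,z_r]$ with $Q(0)=1$ such that $a_n$ is the coefficient of $(z_0\cdots z_r)^n$ in $P/Q$.

\begin{thm}[see \S\ref{sec:cauchy}]\label{thm:A}
Let $X,Y$ be smooth affine $k$-schemes, and let $x_1,\dots,x_m$ generate the $k$-algebra $\sO(X)$. For a $k$-linear map $u:\sO(X)\to\sO(Y)$ put
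\[ G_u=\sum_{\nu\in\N^m}u(x^\nu)\,w^\nu t^{|\nu|}\ \in\ \sO(Y)[w_1,\dots,w_m][[t]].\]
\begin{itemize}
\item[(1)] For every $\phi:M(Y)\to M(X)$ in $\lDMeff$, the series $G_{\phi^*}$ is a diagonal.
\item[(2)] The series $G_u$ is a diagonal if and only if there is a morphism $\phi:M(Y\times\A^1)\to M(X\times\A^1)$ such that
\[\phi^*(gs)=u(g)s\quad\text{for all } g\in\sO(X),\]
where $s$ is the coordinate of $\A^1$.
\end{itemize}
\end{thm}

The factor $\A^1$ in (2) serves to make multiplication by scalars motivic. For $X=\A^1$ and $Y=\Spec k$, the series $\sum u(x^n)t^n$ obtained in (2) are exactly the diagonals over $k$, whereas finite correspondences give only rational series. Over a finite field the diagonals are the algebraic power series \cite{fur}. Over a number field they are $G$-functions of geometric origin \cite{christol}. Such periods appear already without the auxiliary factor: there is a morphism $\phi:M(\Spec k)\to M(\A^1)$ for which
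\begin{equation}\label{eq:elliptic}
\sum_{n\geq0}\phi^*(x^n)t^n=\sum_{n\geq 0}\binom{2n}{n}^2t^{2n}
\end{equation}
is the expansion of a complete elliptic integral. It also follows from (2) that the logarithmic analogue of Voevodsky's strict homotopy invariance theorem is false (Corollary \ref{cor:notstrict}).

Part (1) is an obstruction to the existence of inverses, and it gives a negative answer to the second question. For a prime $l\neq p$, consider the finite correspondence
\begin{equation}\label{eq:v}
v=\{y^l=x\}-l\cdot\{y=0\}\ \in\ \Cor(\A^1_x,\A^1_y).
\end{equation}

\begin{thm}[see \S\ref{sec:phantom}]\label{thm:B}
Let $\Phi\in\lDMeff$ be the cone of the endomorphism $1-v$ of $M(\A^1)$. It is a compact object with the following properties.
\begin{itemize}
\item[(1)] The image of $\Phi$ in $\DMeff$ is zero, and
\[\Hom_{\lDMeff}(\Phi\otimes M(Y),\Flog[i])=0\]
for all $F\in\RSCNis$, all smooth $Y$ and all $i\in\Z$.
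\item[(2)] $\Phi$ is nonzero, and so are all its Tate twists $\Phi(j)$, $j\geq0$.
\end{itemize}
Moreover there is a strictly $\bcube$-invariant sheaf of $k$-vector spaces which cannot be built from the sheaves $\Flog$ by shifts, cones, direct summands, and arbitrary sums and products.
\end{thm}

One might hope to restore conservativity by adding further computable invariants. Our last result shows that they could not give a test for vanishing.

\begin{thm}[see \S\ref{sec:undec}]\label{thm:C}
No algorithm decides whether a given finite correspondence $\alpha\in\Cor(Z,Z)$, defined over the prime field, induces an automorphism of $M(Z)$ in $\lDMeff$. This remains so if $Z$ is a finite disjoint union of copies of $\Gm^3\times\A^1$ and $\alpha$ is known to be invertible in $\DMeff$ and on the cohomology of every reciprocity sheaf.
\end{thm}

The three theorems hold in every characteristic and do not use resolution of singularities. We do not compute the groups $\Hom(M(Y),M(X))$ themselves, and we prove nothing about the conservativity conjecture for $\DMeff$.

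\medbreak
Earlier computations of morphisms in $\lDMeff$ mostly concern cases where the answer agrees with Voevodsky's. This is so for proper targets under resolution of singularities \cite{bpo} (see also \cite{merici}), and for the \'etale theory with torsion coefficients invertible in $k$ \cite{chen}. The result closest to Theorem \ref{thm:B} that we know is due to Tan \cite{tan}. He shows by a countability argument that a comparison functor from non-$\A^1$-invariant motivic spectra to localizing motives is not fully faithful. That argument does not produce an object in the kernel.

\medbreak
The paper is arranged as follows.

In \S\ref{sec:prelim} we list the known results that we use.

In \S\ref{sec:diag} we define diagonal sequences in a module and prove that they form an exact functor. In \S\ref{sec:gaga} we deduce analogues of Cartan's Theorem B and of GAGA.

In \S\ref{sec:sheaf} we show that diagonal sequences of logarithmic forms give a strictly $\bcube$-invariant sheaf with log transfers. This sheaf is the main new tool.

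In \S\ref{sec:cauchy} we realize Cauchy's integral by a morphism of motives and prove Theorem \ref{thm:A}.

In \S\ref{sec:phantom} we prove Theorem \ref{thm:B}. The series $\sum v^j$ converges on every reciprocity sheaf, but it is too lacunary to be a diagonal.

In \S\ref{sec:undec} we simulate Turing machines by isogenies of tori and prove Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

Rings are commutative, $\N=\{0,1,2,\dots\}$, and tensor products of $k$-vector spaces are over $k$. Statements in \cite{bpo} and \cite{brs} are numbered as they are quoted in \cite{saito}.

\begin{enumerate}
\item We write $\Sm$ for the category of smooth separated $k$-schemes of finite type and $\Cor$ for the category of finite correspondences. An object $\fX=(X,\partial\fX)$ of $\SmlSm$ is a scheme $X\in\Sm$ with the log structure of a strict normal crossing divisor. We view $\Sm$ inside $\SmlSm$ through the trivial log structure. A prime log correspondence from $\fY$ to $\fX$ is a prime correspondence $Z\subset Y\times X$ together with a morphism of log schemes $Z^N\to\fX$ over the projection, where the normalization $Z^N$ has the log structure induced from $\fY$ \cite[Def.~2.1.1]{bpo}.

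\item\label{pre:M} The functor $M$ to $\lDMeff$ is monoidal, is functorial for log correspondences, has compact values and gives Mayer--Vietoris triangles. One has $M(\bcube)=M(\Spec k)=\Z$ and $M(\P^1)=\Z\oplus\Z(1)[2]$. See \cite{bpo}. From now on $\Hom$ means $\Hom_{\lDMeff}$.

\item\label{pre:rep} Let $F$ be a presheaf with log transfers on $\SmlSm$ which is a Nisnevich sheaf on each underlying scheme. Assume that its Nisnevich cohomology is invariant under log modifications in $\SmlSm$ and under the projections $\fX\times\bcube\to\fX$. Then $F$ defines a strictly $\bcube$-invariant dividing Nisnevich sheaf, and
\[\Hom(M(\fX),F[i])\simeq H^i_\Nis(\fX,F)\]
naturally in $F$. This follows from \cite[Th.~5.1.8 and Pr.~5.2.8]{bpo}, as in \cite[\S6]{saito}.

\item\label{pre:omega} The sheaves $\Omega^j$ of logarithmic forms over $k$ have $k$-linear log transfers and satisfy the assumptions of \eqref{pre:rep} \cite[\S9]{bpo}. On $\Cor$ the transfers are those of \cite{cr}. Thus the transpose of the graph of a finite surjective morphism of smooth connected schemes acts by the trace. The trace is linear over the forms on the base, and is the usual trace on functions.

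\item\label{pre:rsc} A Nisnevich sheaf with transfers $F$ lies in $\RSCNis$ if every section $a\in F(W)$ has a \emph{modulus} \cite{ksy}. This is a proper scheme $\overline W$ with an effective Cartier divisor $D$ such that $W=\overline W-|D|$ and $\gamma_0^*a=\gamma_1^*a$ for every $W'\in\Sm$ and every admissible $\gamma\in\Cor(W'\times\A^1,W)$. Here $\gamma_0,\gamma_1$ are the restrictions of $\gamma$ to $0,1\in\A^1$. A prime correspondence $\gamma$ is admissible if, on the normalization of its closure in $W'\times\P^1\times\overline W$, the pullback of $D$ is at most the pullback of $\infty$.

\item\label{pre:brs} For $F\in\RSCNis$, $Y\in\Sm$ and the projection $\pi:Y\times\A^1\to Y$, one has $R^i\pi_*F=0$ on $Y_\Nis$ for $i>0$ \cite[Lem.~2.11]{brs}.
\end{enumerate}

\section{Diagonal sequences}\label{sec:diag}

Let $A$ be a ring and $M$ an $A$-module. A sequence $(m_n)\in M^\N$ is \emph{recurrent} over $A$ if it is killed by $f(S)$ for a monic $f\in A[\xi]$, where $S$ is the shift. Equivalently,
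\[\sum m_nt^n=P/Q\quad\text{with } P\in M[t],\ Q\in1+tA[t].\]
Shifts and partial sums of recurrent sequences are recurrent. So are the subsequences $(m_{cn})$, and the termwise products with recurrent sequences in $A$. Indeed $\xi^c\in A[\xi]/(f)$ and $\xi\otimes\xi\in A[\xi]/(f)\otimes_AA[\xi]/(g)$ are integral over $A$. For the same reason, a sequence which is recurrent over a finite $A$-algebra is recurrent over $A$.

\begin{defn}
For a finite set of variables $z$, let $\CT:M[z^{\pm1}]\to M$ be the constant term. We write $\sD_A(M)\subset M^\N$ for the set of sequences $(\CT(b_n))$, where $z$ is arbitrary and $(b_n)$ is a sequence in $M[z^{\pm1}]$ which is recurrent over $A[z^{\pm1}]$. We call its elements \emph{diagonal sequences} and put $\sD(A)=\sD_A(A)$.
\end{defn}

The following properties are immediate from the above.
\begin{itemize}
\item[(D1)] $\sD_A(M)$ is an $A$-module, functorial for semilinear maps. It is the union of the $\sD_A(M_0)$ over the finitely generated submodules $M_0\subset M$.
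\item[(D2)] $\sD_A$ preserves surjections (lift the numerator $P$).
\item[(D3)] If $A'$ is a finite $A$-algebra and $M$ is an $A'$-module, then $\sD_{A'}(M)=\sD_A(M)$.
\end{itemize}
Note also that if $c$ bounds the absolute values of the exponents of $z$ in $P$ and $Q$, then $c(n+1)$ bounds those in $b_n$.

The next lemma is well known, and reconciles the definition with the one in the introduction.

\begin{lemma}\label{lem:classical}
A sequence $(a_n)$ lies in $\sD(A)$ if and only if $\sum a_nt^n$ is a diagonal.
\end{lemma}
\begin{proof}
Let $R=P/Q\in A[[z_0,\dots,z_r]]$ with $Q(0)=1$. Its homogeneous components $R_n$ form a recurrent sequence over $A[z_0,\dots,z_r]$. Its diagonal has coefficients $\CT((z_0\cdots z_r)^{-n}R_{(r+1)n})$, which therefore form a diagonal sequence.

Conversely let $a_n=\CT(b_n)$, take $c\geq1$ as above and put $Z=z_1\cdots z_r$. The sequence $(Z^{c(n+1)}b_n)$ lies in $A[z]$ and is recurrent over $A[z]$, hence over $A[z_1^c,\dots,z_r^c]$. Project it onto this subring and rename $z_i^c$ as $z_i$. We get a recurrent sequence $(b'_n)$ over $A[z]$ such that $a_n$ is the coefficient of $Z^{n+1}$ in $b'_n$. Now apply the operators $R\mapsto(R-R|_{z_i=0})/z_i$, for $1\leq i\leq r$, to the rational series $\sum b_n'z_0^n$.
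\end{proof}

\begin{defn}
Let $M,M'$ be finitely generated modules over $k$-algebras $A,A'$ of finite type. A $k$-linear map $u:M\to M'$ is a \emph{diagonal operator} if, for every $k$-algebra $B$ of finite type, $u\otimes\id_B$ maps $\sD_{A\otimes B}(M\otimes B)$ termwise into $\sD_{A'\otimes B}(M'\otimes B)$.
\end{defn}

Diagonal operators are closed under sums and composition. Semilinear maps and constant terms are diagonal operators. By (D3) the notion is unchanged by restriction of scalars along a finite map. By (D2) it can be checked after precomposing with a surjection of $A$-modules.

\begin{lemma}\label{lem:proj}
For one variable $z$, the projections
\[\pi_+:A[z^{\pm1}]\to A[z],\qquad \pi_-:A[z^{\pm1}]\to A[z^{-1}]\]
onto the nonnegative and the negative powers of $z$ are diagonal operators.
\end{lemma}
\begin{proof}
We absorb $B$ into $A$. Let $(b_n(z,y))$ be recurrent over $A[z^{\pm1},y^{\pm1}]$, with exponents bounded by $c(n+1)$. With a new variable $w$ we have
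\[\pi_+\CT_y(b_n)=\CT_{y,w}\Big(b_n(w,y)\sum_{i=0}^{c(n+1)}(z/w)^i\Big).\]
Both factors are recurrent over $A[z][w^{\pm1},y^{\pm1}]$. For $\pi_-$ use $\sum_{i=1}^{c(n+1)}(w/z)^i$ instead.
\end{proof}

\begin{prop}\label{prop:exact}
Let $A$ be a $k$-algebra of finite type. Every inclusion $M'\subset M$ of finitely generated $A$-modules has a retraction which is a diagonal operator. The functor $\sD_A$ is exact on all $A$-modules.
\end{prop}
\begin{proof}
We prove the first assertion for all $A$ by induction on the dimension $d$ of the support of $M/M'$, starting from the trivial case $M=M'$. By (D3) we may assume that $A$ is a polynomial ring. By Noether normalization \cite[Th.~13.3]{eis}, $A$ is finite over a polynomial subring $k[y_1,\dots,y_d,f_1,\dots,f_c]$ such that the $f_i$ kill $M/M'$. We replace $A$ by this subring.

Now $M/M'$ is a module over $k[y]=A/(f)$. It has a finite filtration whose quotients are isomorphic to $k[y]$ or have support of dimension $<d$. Since retractions compose, we may assume $M/M'=k[y]$. Let $m\in M$ lift $1$, so that $f_im\in M'$.

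For $a\in A$, let $a^{(i)}$ be obtained by setting $f_1=\dots=f_i=0$, and put $\partial_i(a)=(a^{(i-1)}-a^{(i)})/f_i$. This equals $\pi_+(a^{(i-1)}/f_i)$ for the variable $f_i$, so $\partial_i$ is a diagonal operator. Hence so is the map $M'\oplus A\to M'$ given by
\[(m',a)\longmapsto m'+\sum_i\partial_i(a)\,f_im=m'+(a-a^{(c)})m.\]
If $m'+am=0$, then $a\in(f)$ and $a^{(c)}=0$. So this map factors through the surjection $M'\oplus A\to M$, $(m',a)\mapsto m'+am$. The induced map is the desired retraction.

For exactness, by (D2) it remains to show that for arbitrary modules $M'\subset M$, a sequence in $\sD_A(M)$ with terms in $M'$ lies in $\sD_A(M')$. By (D1) it lies in $\sD_A(M_0)$ with $M_0$ finitely generated. Apply a diagonal retraction $M_0\to M_0\cap M'$.
\end{proof}

\section{Cohomology of sheaves of diagonals}\label{sec:gaga}

In this section schemes are separated and of finite type over $k$. Let $\sF$ be a coherent sheaf on $X$. For $q:U\to X$ with $U$ affine, put
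\[\sD\sF(U)=\sD_{\sO(U)}\big(\Gamma(U,q^*\sF)\big).\]

\begin{thm}\label{thm:gaga}
\begin{itemize}
\item[(1)] The augmented \v Cech complex of $\sD\sF$ is exact for every finite fppf covering of an affine $X$-scheme by affine schemes. Hence $\sD\sF$ extends to a sheaf on all $X$-schemes, and $H^i_\Nis(U,\sD\sF)=0$ for $U$ affine and $i>0$.
\item[(2)] If $X$ is proper over $\Spec A$, the natural map
\[H^i_\Nis(X,\sD\sF)\to H^i(X,\sF)^\N\]
is injective with image $\sD_A(H^i(X,\sF))$.
\end{itemize}
\end{thm}
\begin{proof}
Let $X$ be a scheme over $A$, and write $C(-)$ for the alternating \v Cech complex of a finite affine open covering of $X$. There are inclusions of complexes
\[\sD_A(C(\sF))\xrightarrow{\ \gamma_\sF\ }C(\sD\sF)\longrightarrow C(\sF)^\N.\]
By Proposition \ref{prop:exact}, the source and target of $\gamma_\sF$ are exact in $\sF$, and the source has cohomology $\sD_A(H^i(X,\sF))$. We proceed in three steps.\footnote{The reduction to $\sO(m)$ and the use of Chow's lemma follow the proofs of GAGA by Serre \cite{serre} and Grothendieck.}

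\medbreak\noindent{\bf Step 1:} $\gamma_\sF$ is a quasi-isomorphism for $X=\P^r_A$ with its standard covering.

First let $\sF=\sO(m)$. Let $X_0,\dots,X_r$ be the homogeneous coordinates and $[r]=\{0,\dots,r\}$. For $\emptyset\ne I\subset[r]$, let $U_I$ be the locus where the $X_i$ with $i\in I$ are invertible. For $J\subset[r]$, let $L_J$ be the $A$-span of the monomials $X^\nu$ of degree $m$ with $\{i\mid\nu_i<0\}=J$. Then $\sF(U_I)=\bigoplus_{J\subset I}L_J$.

For $J\subset I$, the projection $\sF(U_{[r]})\to L_J\subset\sF(U_I)$ is a diagonal operator. Indeed, it is obtained by embedding into $A[X_0^{\pm1},\dots,X_r^{\pm1}]$, applying $\pi_+$ or $\pi_-$ in each variable, substituting $X_j/X_i$ for $X_j$ with a fixed $i\in I$, and multiplying by $X_i^m$. Therefore
\[\sD\sF(U_I)=\bigoplus_{J\subset I}\sL_J,\quad\text{where }\ \sL_J=\sD\sF(U_{[r]})\cap L_J^\N.\]
So $\gamma_\sF$ is the direct sum of the maps $\sD_A(L_J)\otimes_\Z C_J\to\sL_J\otimes_\Z C_J$, where $C_J$ is the complex $\bigoplus_{\emptyset\neq I\supset J}\Z$. This complex is contractible unless $J=\emptyset$ or $J=[r]$. In these two cases $L_J$ has a finite basis of monomials. Extracting the coefficient of a monomial is a diagonal operator to $A$, so $\sL_J=\sD_A(L_J)$.

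For general $\sF$, choose an exact sequence $0\to\sF'\to\sO(m)^N\to\sF\to0$. It gives $H^i(\Cone\gamma_\sF)\simeq H^{i+1}(\Cone\gamma_{\sF'})$. All these cones vanish in degrees $>r$, and we conclude by descending induction on $i$.

\medbreak\noindent{\bf Step 2:} Proof of (1).

Let $U=\Spec A$ and $M=\Gamma(U,q^*\sF)$. Elements $f_0,\dots,f_r$ generating the unit ideal define a section $\sigma:U\to\P^r_A$. Step 1 for $\sigma_*M$, together with (D3), gives the assertion for the covering of $U$ by the $D(f_i)$.

Let $A\to A'$ be finite and faithfully flat. By (D3), the augmented \v Cech complex is obtained by applying $\sD_A$ to the exact complex
\[0\to M\to M\otimes_AA'\to M\otimes_AA'\otimes_AA'\to\cdots.\]
It is exact by Proposition \ref{prop:exact}.

The sieves along which a presheaf has universal cohomological descent form a topology. Zariski coverings and finite faithfully flat coverings generate the fppf topology \cite[Tag 05WM]{stacks}. This proves the exactness in (1). The vanishing follows by Cartan's criterion.

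\medbreak\noindent{\bf Step 3:} Proof of (2).

By (1), $C(\sD\sF)$ computes $H^i_\Nis(X,\sD\sF)$. Thus (2) holds for $\sF$ and all $i$ if and only if $\gamma_\sF$ is a quasi-isomorphism. By Step 1 and (D3), it holds when $X$ is projective over $A$.

In general, the coherent sheaves satisfying (2) have the two-out-of-three property in short exact sequences. By d\'evissage it suffices to find, for every integral closed $Z\subset X$, a coherent $\sO_Z$-module of generic rank one which satisfies (2). By Chow's lemma there is a projective birational $\pi:Z'\to Z$ with $Z'$ projective over $A$. Take $\sG=\pi_*\sO(m)$ with $m$ so large that $R^i\pi_*\sO(m)=0$ for $i>0$. The projective case, applied over affine \'etale $X$-schemes, gives $R\pi_*\sD\sO(m)=\sD\sG$. So (2) for $\sG$ follows from (2) for $\sO(m)$ on $Z'$.
\end{proof}

\section{Diagonals as logarithmic sheaves with transfers}\label{sec:sheaf}

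Let $B$ be a $k$-algebra of finite type and $j\geq0$. For $\fX=(X,\partial\fX)\in\SmlSm$, write $X_B=X\times\Spec B$ and put
\[\sD^j_B(\fX)=\Gamma\big(X_B,\sD(\Omega^j_\fX\otimes B)\big)\ \subset\ (\Omega^j(\fX)\otimes B)^\N.\]
By Theorem \ref{thm:gaga}(1), this is a Nisnevich sheaf on $X$ without higher cohomology on affine schemes. Computing with an affine open covering of $X$, we find
\begin{equation}\label{eq:XB}
H^i_\Nis(\fX,\sD^j_B)=H^i_\Nis\big(X_B,\sD(\Omega^j_\fX\otimes B)\big).
\end{equation}

\begin{thm}\label{thm:sheaf}
The subsheaf $\sD^j_B\subset(\Omega^j\otimes B)^\N$ is stable under log transfers and satisfies the assumptions of \S\ref{sec:prelim}\eqref{pre:rep}. In particular it is strictly $\bcube$-invariant.
\end{thm}
\begin{proof}
Let $Z$ be a prime log correspondence from $\fY$ to $\fX$, and let $a\in\sD^j_B(\fX)$. To show $Z^*a\in\sD^j_B(\fY)$, we may assume that $Y$ is affine and connected. Put $A=\sO(Y)\otimes B$ and let $q:Z\to X$ be the projection. Since $Z$ is finite over $Y$, (D3) shows that
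\[q^*a\in\sD_A\big(\Gamma(Z,q^*\Omega^j_\fX)\otimes B\big).\]
The generic point of $Z$ maps to $X-\partial\fX$, and $Z$ is smooth over a dense open subset of $Y$ in the sense that its restriction to that subset is a smooth $k$-scheme. By \S\ref{sec:prelim}\eqref{pre:omega}, $Z^*a$ is therefore the image of $q^*a$ under the $\sO(Y)$-linear map
\[\Gamma(Z,q^*\Omega^j_\fX)\to\Omega^j_{k(Z)}\xrightarrow{\Tr}\Omega^j_{k(Y)}.\]
So $Z^*a\in\sD_A(\Omega^j_{k(Y)}\otimes B)$. Its terms lie in the submodule $\Omega^j(\fY)\otimes B$, because $\Omega^j$ has log transfers. By Proposition \ref{prop:exact}, $Z^*a\in\sD^j_B(\fY)$.

Next let $\pi:\fX'\to\fX$ be a log modification in $\SmlSm$ or the projection $\fX\times\bcube\to\fX$. In both cases $\pi$ is proper and $R\pi_*\Omega^j_{\fX'}=\Omega^j_\fX$. For affine $X$, Theorem \ref{thm:gaga}(2) and \eqref{eq:XB} give
\[R\Gamma_\Nis(\fX',\sD^j_B)=\sD^j_B(\fX).\]
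The invariance of cohomology for general $X$ follows by taking an affine open covering.
\end{proof}

Put $P=(\P^1)^j$. For affine $X\in\Sm$, the K\"unneth formula gives
\[\Hom(M(X\times P),\Omega^j[j])=H^j(X\times P,\Omega^j)=\sO(X)\cdot\eta,\]
where $\eta$ is the \v Cech class of $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_j}{z_j}$. So for affine $X,Y\in\Sm$, a morphism $\phi:M(Y\times P)\to M(X\times P)$ induces a map $\phi^*:\sO(X)\to\sO(Y)$. It is $k$-linear because $k$ acts on the sheaf $\Omega^j$. If $\phi=\alpha\times\id_P$ with $\alpha\in\Cor(Y,X)$, then $\phi^*=\alpha^*$, by the linearity of the trace applied to the cocycle $\eta$.

\begin{cor}\label{cor:diag}
Let $X,Y\in\Sm$ be affine and $j\geq 0$.
\begin{itemize}
\item[(1)] For every $\phi:M(Y\times P)\to M(X\times P)$, the map $\phi^*:\sO(X)\to\sO(Y)$ is a diagonal operator.
\item[(2)] If $\alpha\in\Cor(X,X)$ induces an automorphism of $M(X)(j)$, then $\alpha^*$ is bijective on $\sO(X)$ and its inverse is a diagonal operator.
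\end{itemize}
\end{cor}
\begin{proof}
By Theorems \ref{thm:sheaf} and \ref{thm:gaga}(2),
\[\Hom(M(X\times P),\sD^j_B[j])=\sD(\sO(X)\otimes B),\]
and likewise for $Y$. So $\phi$ induces a map $\sD(\sO(X)\otimes B)\to\sD(\sO(Y)\otimes B)$. Each $n\in\N$ and each linear form $B\to k$ define a morphism $\sD^j_B\to\Omega^j$ of sheaves with log transfers. By naturality for these morphisms, the induced map is termwise $\phi^*\otimes\id_B$. This proves (1).

For (2), note that $M(X\times P)$ is the direct sum of $M(X)(j)[2j]$ and of direct summands of $M(X\times(\P^1)^{j-1})$, the latter being absent if $j=0$. The functor $\Hom(-,\Omega^j[j])$ vanishes on the latter summands. Extend the inverse of $\alpha$ on $M(X)(j)[2j]$ by zero to an endomorphism $\phi$ of $M(X\times P)$. Then $\phi^*$ is inverse to $\alpha^*$, and (1) applies.
\end{proof}

\section{Cauchy morphisms}\label{sec:cauchy}

Let $S\in\Sm$ be affine and let $f\in\sO(S)[\xi]$ be monic. By Euclidean division, every $g\in\sO(S)[\xi,1/f]$ is uniquely the sum of a polynomial $[g]_+$ and a function on $\P^1_S-\{f=0\}$ which vanishes along $\infty$. Equivalently, $[g]_+$ is the polynomial part of the expansion of $g$ in $\sO(S)((\xi^{-1}))$.

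\begin{lemma}\label{lem:cauchy}
There is a morphism $\psi:M(\A^1_S)\to M(\A^1_S-\{f=0\})$ such that $\psi^*g=[g]_+$.\footnote{For $f=\xi$, this is the splitting of the Mayer--Vietoris triangle of $\P^1$ which follows from \cite[Cor.~4.11]{ahi} and is used in \cite[\S2]{hoyois}.}
\end{lemma}
\begin{proof}
Since $M(\bcube)=\Z$, any two morphisms from a smooth scheme to $\P^1$ which factor through $\A^1$ induce the same morphism of motives. By symmetry the same holds with $\P^1-\{0\}$ in place of $\A^1$. So the inclusion $\A^1\to\P^1$ and the constant maps $1$ and $\infty$ all agree on motives.

Put $U=\A^1_S$ and $U'=\P^1_S-\{f=0\}$, and let $c:U\to U'$ be the $S$-morphism with constant value $\infty$. By the above, $\id_U$ and $c$ induce the same morphism $M(U)\to M(\P^1_S)$. The Mayer--Vietoris triangle gives $\psi:M(U)\to M(U\cap U')$ lifting both. Then $\psi^*a=a$ for $a\in\sO(U)$, and $\psi^*b=b(\infty)$ for $b\in\sO(U')$.
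\end{proof}

Take $f=\xi$ and compose with the zero section. We get a morphism $M(S)\to M(S\times\Gm)$ which induces the constant term. Iterating, we get $\Z\to M(\Gm^r)$ inducing $\CT$. For $r=2$, its composite with $z_1+z_1^{-1}+z_2+z_2^{-1}:\Gm^2\to\A^1$ is the morphism in \eqref{eq:elliptic}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The sequence $h_n=\sum_{|\nu|=n}x^\nu w^\nu$ is recurrent over $\sO(X)[w]$, with generating series $\prod_i(1-tw_ix_i)^{-1}$. By Lemma \ref{lem:classical}, $G_u$ is therefore a diagonal whenever $u$ is a diagonal operator. So Corollary \ref{cor:diag}(1) for $j=0$ gives (1). It also gives the ``if'' part of (2), since then $u(g)=\phi^*(gs)|_{s=1}$.

For the converse, call $u$ \emph{motivic} if there is $\phi$ as in (2). Sums and composites of motivic maps are motivic. The following maps are motivic:
\begin{itemize}
\item[(a)] pullback by a finite correspondence $\alpha$, using $\alpha\times\id_{\A^1}$;
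\item[(b)] multiplication by $h\in\sO(Y)$, using $(y,s)\mapsto(y,h(y)s)$;
\item[(c)] the maps $[-]_+$, by Lemma \ref{lem:cauchy} over $S\times\A^1$, and hence constant terms.
\end{itemize}
Let $\rho:\sO(\A^m)\to\sO(X)$ be the surjection given by the $x_i$, and assume that $G_u$ is a diagonal. It suffices to show that $u\rho$ is motivic and that $\rho$ has a motivic section.

\medbreak\noindent{\bf Step 1:} $u\rho$ is motivic.

By Lemma \ref{lem:classical}, we can write $\sum_{|\nu|=n}u(x^\nu)w^\nu=\CT_z(b_n)$ with $(b_n)$ recurrent over $A=\sO(Y)[w^{\pm1},z^{\pm1}]$. Then $\sum b_n\xi^{-n}=R/f$ in $A((\xi^{-1}))$, with $R,f\in A[\xi]$ and $f$ monic. Consider the composite
\[\sO(\A^m)\longrightarrow A[\xi,1/f]\xrightarrow{\ g\mapsto[gR/f]_+\ }A[\xi]\xrightarrow{\ \xi=0\ }A\xrightarrow{\ \CT_{w,z}\ }\sO(Y),\]
where the first map is the homomorphism sending the $i$-th coordinate to $\xi/w_i$. It is motivic by (a)--(c). The monomial with exponent $\nu$ goes to $\xi^{|\nu|}w^{-\nu}$, then to $b_{|\nu|}w^{-\nu}\in A$, and finally to $u(x^\nu)$.

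\medbreak\noindent{\bf Step 2:} $\rho$ has a motivic section.

Let $X'$ be a connected component of $X$, of dimension $d$. Since $k$ is perfect, there is a finite generically \'etale morphism $\pi:X'\to\A^d$ \cite[Cor.~16.18]{eis}. It is flat because $X'$ is smooth. So there are $e_i\in\sO(X')$ and $\sO(\A^d)$-linear maps $\lambda_i:\sO(X')\to\sO(\A^d)$ with $g=\sum\lambda_i(g)e_i$ for all $g$.

The trace form is generically nondegenerate. Hence $\delta\lambda_i(g)=\Tr(h_ig)$ for suitable $h_i\in\sO(X')$ and $0\neq\delta\in\sO(\A^d)$. After an automorphism of $\A^d$ and a rescaling, $\delta$ is either $1$ or monic in the last variable. In the second case $\lambda_i(g)=[\Tr(h_ig)/\delta]_+$. In both cases $\lambda_i$ is motivic by (a)--(c).

Extend $\pi$ to $\tilde\pi:\A^m\to\A^d$. Extend $e_i$ by zero to $X$ and lift it to $\tilde e_i\in\sO(\A^m)$. The sum over all $X'$ of the maps $g\mapsto\sum_i\tilde e_i\cdot\tilde\pi^*\lambda_i(g|_{X'})$ is a motivic section of $\rho$.
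\end{proof}

\begin{cor}\label{cor:notstrict}
The dividing Nisnevich sheaf with log transfers represented by $\A^2$ is $\bcube$-invariant, but not strictly $\bcube$-invariant.
\end{cor}
\begin{proof}
On $\SmlSm$ the represented presheaf is $\fX\mapsto\Cor(X,\A^2)$, which is a Nisnevich sheaf. Let $\pi:X'\to X$ be a proper birational morphism in $\Sm$, or the projection from $X\times\P^1$. If $Z'\subset X'\times\A^2$ is a prime correspondence, its image $Z\subset X\times\A^2$ is proper and affine over $X$, hence finite, and $Z'=\pi^*Z$. So $\pi^*$ is bijective, and the presheaf is a $\bcube$-invariant dividing Nisnevich sheaf.

If it were strictly $\bcube$-invariant, every morphism $M(\A^1)\to M(\A^2)$ would come from some $\alpha\in\Cor(\A^1,\A^2)$. On the support of $\alpha$ the coordinate $x$ is integral over $\sO(\A^1)$, so $(\alpha^*(x^ns)|_{s=1})$ is recurrent over $k$. By Theorem \ref{thm:A}(2), every diagonal over $k$ would then be rational. But the Catalan numbers $\CT((1-z)(1+z)^{2n}z^{-n})$ form a diagonal sequence. Their generating series is a root of $ty^2-y+1$, which is irreducible over $k(t)$.
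\end{proof}

\section{Motives invisible to reciprocity sheaves}\label{sec:phantom}

Fix a prime $l\ne p$ and let $v$ be as in \eqref{eq:v}. For $X\in\Sm$ and $T\in\Cor(X,X)$ put
\[\Phi_T=\Cone\big(1-T\times v:M(X\times\A^1)\to M(X\times\A^1)\big).\]
Write $V_L=\{y^L=x\}$ and $e=\{y=0\}$. Then $V_L\circ V_{L'}=V_{LL'}$ and $V_L\circ e=e\circ V_L=Le$. Hence
\[v^j=V_{l^j}-l^je\quad\text{for } j\geq1.\]

\begin{prop}\label{prop:invisible}
The image of $\Phi_T$ in $\DMeff$ is zero, and
\[\Hom(\Phi_T\otimes M(Y),\Flog[i])=0\]
for all $F\in\RSCNis$, $Y\in\Sm$ and $i\in\Z$.
\end{prop}
\begin{proof}
The first assertion holds because $v$ has degree zero and so vanishes in $\DMeff$. For the second, it suffices to show that $v^*$ is locally nilpotent on $H^i_\Nis(Y\times\A^1,F)$ for every $Y\in\Sm$.\footnote{The analogous property of transfers on Nil groups is the key to \cite{farrell}.} Indeed, the actions of $T$ and $v$ on $H^i_\Nis(Y\times X\times\A^1,F)$ commute. So $(T\times v)^*$ is then locally nilpotent, and $1-(T\times v)^*$ is bijective.

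First let $i=0$ and $a\in F(Y\times\A^1)$. Choose a compactification $\overline Y$ of $Y$ whose boundary is the support of an effective Cartier divisor $E$. For $m\gg0$,
\[\big(\overline Y\times\P^1,\ m(E\times\P^1+\overline Y\times\infty)\big)\]
is a modulus for $a$. Indeed, its divisor dominates that of a given modulus on the normalized closure of the diagonal of $Y\times\A^1$. For $L\geq m$ consider
\[\gamma=\id_Y\times\{y^L=\tau x\}\in\Cor(Y\times\A^1_x\times\A^1_\tau,\ Y\times\A^1_y).\]
On the normalized closure of $\gamma$, the pullback of $E$ is empty and $x$ is regular. So $L$ times the polar divisor of $y$ is at most the polar divisor of $\tau$, and $\gamma$ is admissible. Since $\gamma_1=\id_Y\times V_L$ and $\gamma_0=\id_Y\times Le$, we get $(v^*)^ja=0$ for $j\gg0$.

Now let $\pi:Y\times\A^1\to Y$ be the projection. By the case $i=0$, the sheaf $\pi_*F$ is the union of the kernels of the $(v^*)^j$. By \S\ref{sec:prelim}\eqref{pre:brs},
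\[H^i_\Nis(Y\times\A^1,F)=H^i_\Nis(Y,\pi_*F).\]
This identification respects the action of $v$, because an injective resolution of $\Flog$ restricts on $\Cor$ to a resolution of $F$ by acyclic sheaves with transfers. Since cohomology commutes with filtered colimits, $v^*$ is locally nilpotent.
\end{proof}

To prove non-vanishing we need the following lemma. In positive characteristic it is a variant of a special case of Cobham's theorem \cite{cobham}, and the proof uses the Cartier operators in the standard way.

\begin{lemma}\label{lem:gap}
Let $K$ be a field containing $k$ and let $(b_n)\in\sD(K)$. If $b_n=0$ whenever $n$ is not a power of $l$, then $b_n=0$ for $n\gg0$.
\end{lemma}
\begin{proof}
Let $p=0$. By \cite{lipshitz}, the coefficients of a diagonal satisfy a recurrence $\sum_{i=0}^rc_i(n)b_{n-i}=0$ for $n\gg0$, with $c_i\in K[n]$ and $c_0\neq0$. For $n$ a large power of $l$ this reads $c_0(n)b_n=0$, with $c_0(n)\neq0$.

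Let $p>0$. We may assume that $K$ is perfect. Write $\sum b_nt^n=\CT_z(P/Q)$. For $c\in\N$, let $E\subset K[z^{\pm1}][t]$ be the finite-dimensional space of elements whose exponents all have absolute value at most $c$. Choose $c$ so that $P,Q\in E$. For $0\leq r<p$ put
\[\Lambda_r\Big(\sum a_{\nu,n}z^\nu t^n\Big)=\sum a_{p\nu,\,pn+r}^{1/p}\,z^\nu t^n.\]
For $P'\in E$ we have $\Lambda_r(P'/Q)=\Lambda_r(P'Q^{p-1})/Q$, so $\Lambda_r$ preserves $Q^{-1}E$. Therefore the sequences $(b_{p^en+r}^{1/p^e})_n$, for $e\geq1$ and $0\leq r<p^e$, span a finite-dimensional space.

Suppose that $b_n\neq0$ for infinitely many $n$. For each $e\geq1$ choose $0\leq r_e<p^e$ such that $S_e=\{n\mid b_{p^en+r_e}\neq0\}$ is infinite. Note that $r_e$ is prime to $p$. Let $e<e'$ and $n\in S_e\cap S_{e'}$. Then $p^en+r_e=l^i$ and $p^{e'}n+r_{e'}=l^{i'}$ for some $i,i'$, so that
\[l^{i'}-p^{e'-e}l^i=r_{e'}-p^{e'-e}r_e\neq0.\]
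The left side is divisible by $l^{\min(i,i')}$. This bounds $\min(i,i')$ and hence $n$. So the sets $S_e$ are infinite and have pairwise finite intersections. The corresponding sequences are then linearly independent, a contradiction.
\end{proof}

\begin{prop}\label{prop:nonzero}
Let $X\in\Sm$ be affine and $T\in\Cor(X,X)$. Assume that there is a recurrent sequence $(g_n)$ in a polynomial ring $\sO(X)[w]$ such that $(T^*)^i(g_{l^i})\neq0$ for infinitely many $i$. Then $\Phi_T(j)\neq0$ for all $j\geq0$.
\end{prop}
\begin{proof}
We have $v^*(x^n)=lx^{n/l}$ if $n$ is a positive multiple of $l$, and $v^*(x^n)=0$ otherwise. So the inverse of $1-(T\times v)^*$ on $\sO(X)[x]$ is the locally finite sum
\[u=\sum_{i\geq0}(T^*)^i\otimes(v^*)^i.\]
Suppose $\Phi_T(j)=0$. By Corollary \ref{cor:diag}(2), $u$ is a diagonal operator. Let $b_n$ be the coefficient of $x$ in $u(g_nx^n)$. Then $(b_n)\in\sD(\sO(X)[w])$, and
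\[b_n=\begin{cases}l^i\,(T^*)^i(g_{l^i})&\text{if } n=l^i,\\ 0&\text{if $n$ is not a power of $l$.}\end{cases}\]
On some connected component of $X$, infinitely many $b_n$ are nonzero. Passing to the fraction field, we contradict Lemma \ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Parts (1) and (2) are Propositions \ref{prop:invisible} and \ref{prop:nonzero} for $X=\Spec k$, $T=\id$ and $g_n=1$.

The objects $N$ with $\Hom(\Phi,N[i])=0$ for all $i$ form a thick subcategory. It is closed under products, and under sums because $\Phi$ is compact. It contains all $\Flog$ by (1). The computation in the last proof shows that $(x^n)$ is not in the image of $1-v^*$ on $\sD(k[x])=\Hom(M(\A^1),\sD^0_k)$. Hence $\Hom(\Phi,\sD^0_k[1])\neq0$, and the sheaf $\sD^0_k$ is not in this subcategory.
\end{proof}

\begin{remark}
The group $\Hom(\Phi,\sD^0_k[1])$ is a $k$-vector space. So if $p=0$, no nonzero integer kills $\Phi$.
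\end{remark}

\section{Undecidability}\label{sec:undec}

Consider a Turing machine with a finite set $Q$ of states and a partially defined transition function. A \emph{configuration} consists of a state and an arbitrary two-sided infinite tape with a marked cell. The machine is \emph{mortal} if it halts from every configuration. By compactness of the space of configurations, the length of its runs is then bounded.

\begin{thm}[Hooper {\cite{hooper}}]\label{thm:hooper}
No algorithm decides whether a given Turing machine is mortal.
\end{thm}

Adding symbols on which the machine halts does not affect mortality. So we may assume that the alphabet is $\{0,\dots,l-1\}$ for a prime $l\neq p$.

We regard the tape as two stacks. Stack $1$ holds the marked cell and the cells to its right, and stack $2$ holds the cells to its left. Consider a transition from state $q$ to state $q'$ which reads $d$ and writes $d'$. We translate it into \emph{instructions} from $q$ to $q'$ as follows.
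\begin{itemize}
\item A move to the right gives one instruction: pop $d$ from stack $1$, and push $d'$ on stack $2$.
\item A move to the left gives one instruction for each symbol $c$: pop $d$ from stack $1$, push $d'$ on stack $1$, pop $c$ from stack $2$, and push $c$ on stack $1$.
\end{itemize}
A symbol can be popped only if it is on top. At most one instruction applies to a given configuration, and it performs one step of the machine.

We now represent these operations on the torus $G=\Gm^3$ with coordinates $x_1,x_2,z$.\footnote{Encoding the two halves of a tape by expansions of numbers is a standard device; see for example \cite{moore}.} For $i=1,2$ and $0\leq d<l$, define elements of $\Cor(G,G)$ by their effect on geometric points:
\begin{align*}
f_{i,d}&:(x_i,z)\mapsto(x_i^l,\,zx_i^d),\\
f'_{i,d}&:(x_i,z)\mapsto\sum_{\xi^l=x_i}(\xi,\,z\xi^{-d}),\\
\epsilon&:z\mapsto l\cdot(z)-\sum_{\zeta^l=1}(\zeta z).
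\end{align*}
The coordinates not shown are unchanged. Thus $f_{i,d}$ is an isogeny and $f'_{i,d}$ is its transpose. The supports of these correspondences are finite \'etale over $G$, so relations between them can be checked on geometric points.

The element $\epsilon$ commutes with all the others, and the elements with index $i=1$ commute with those with index $i=2$. Moreover
\begin{equation}\label{eq:cuntz}
f_{i,d}\circ f'_{i,d}=l,\qquad \epsilon\circ f_{i,d}\circ f'_{i,c}=0\quad\text{for } c\neq d.
\end{equation}
Indeed, $f_{i,d}\circ f'_{i,c}$ sends $(x_i,z)$ to $\sum_{\xi^l=x_i}(x_i,z\xi^{d-c})$. For $c\neq d$ this cycle is invariant under multiplication of $z$ by $l$-th roots of unity, so $\epsilon$ kills it.

On the monomials $x_1^{a_1}x_2^{a_2}z$, the map $\epsilon^*$ is multiplication by $l$, and
\begin{equation}\label{eq:pushpop}
f_{i,d}^*(x_i^az)=x_i^{la+d}z,\qquad
f_{i,d}'^{\,*}(x_i^az)=\begin{cases}l\,x_i^{(a-d)/l}z&\text{if } a\equiv d \bmod l,\\0&\text{otherwise.}\end{cases}
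\end{equation}
Identify $a\in\N$ with the stack of its digits in base $l$, with the units digit on top. Then, up to the factor $l$, these two maps push and pop $d$ on stack $i$.

Given an instruction $\iota$, write its operations from left to right in the order of execution. Replace each push by the corresponding $f_{i,d}$ and each pop by the corresponding $f'_{i,d}$, and let $W_\iota\in\Cor(G,G)$ be the composite. Put $X=Q\times G$ and
\[T=\sum_\iota\epsilon\circ W_\iota\ \in\ \Cor(X,X).\]
Here, for an instruction $\iota$ from $q$ to $q'$, we regard $\epsilon\circ W_\iota$ as a correspondence from $\{q'\}\times G$ to $\{q\}\times G$.

\begin{prop}\label{prop:machine}
If the machine is mortal, then $\Phi_T=0$. Otherwise $\Phi_T(j)\neq0$ for all $j\geq0$.
\end{prop}
\begin{proof}
Assume that the machine has no run of length $n\geq1$. The correspondence $T^n$ is the sum of the terms $\epsilon^n\circ W_{\iota_1}\circ\dots\circ W_{\iota_n}$ over all sequences of instructions with matching states. In such a term, separate the operations on the two stacks. Then apply \eqref{eq:cuntz} repeatedly to a push which is immediately followed by a pop on the same stack.

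If at some stage the two symbols differ, the term is zero. Otherwise the word for each stack reduces to a sequence of pops followed by a sequence of pushes. In that case $\iota_1,\dots,\iota_n$ can be executed on any stacks which begin with the symbols of these remaining pops. This is a run of length $n$, contrary to the assumption. Hence $T^n=0$, and $1-T\times v$ is invertible already in $\Cor$.

Now assume that the machine runs forever from a configuration with state $q$. During the first $i$ steps it reads at most the top $i$ original symbols of each stack. Replace the other symbols by $0$. We obtain integers $0\leq a_1,a_2<l^i$ such that the machine runs for at least $i$ steps from $(q,a_1,a_2)$. Consider the function $x_1^{a_1}x_2^{a_2}z$ on $\{q\}\times G$, extended by zero. By \eqref{eq:pushpop}, its image under $(T^*)^i$ is a power of $l$ times a monomial on one component of $X$. In particular it is nonzero.

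Define $g_n\in\sO(X)[w_1,w_2]$ to be
\[z\cdot\sum_{0\leq a<n}(w_1x_1)^{a}\cdot\sum_{0\leq a<n}(w_2x_2)^{a}\]
on $\{q\}\times G$ and zero elsewhere. This sequence is recurrent. For every $i$, the coefficient of $w_1^{a_1}w_2^{a_2}$ in $(T^*)^i(g_{l^i})$ is nonzero. So Proposition \ref{prop:nonzero} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The scheme $Z=X\times\A^1$ and the correspondence $\alpha=1-T\times v$ are defined over the prime field and can be computed from the machine. By Proposition \ref{prop:invisible}, $\alpha$ is invertible in $\DMeff$ and on the cohomology of every reciprocity sheaf. By Proposition \ref{prop:machine}, it is invertible in $\lDMeff$ if and only if the machine is mortal. The theorem now follows from Theorem \ref{thm:hooper}.
\end{proof}

\end{document}
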